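\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\O{{\mathcal O}}
\def\F{{\mathcal F}}
\def\M{{\mathcal M}}
\def\U{{\mathcal U}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Sym{{\mathfrak S}}

\begin{document}

\title{An elementary construction of commuting gauge equivariant endomorphisms of ${\mathcal O}_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An elementary proof is given of the theorem of Conti, R{\o}rdam and Szyma{\'n}ski that the canonical UHF-subalgebra of $\O_2$ contains a unitary $u$ for which $\lambda_u(\O_2)'\cap\O_2$ contains a unital copy of $\O_2$. The proof uses the Cuntz relations, roots of unitary matrices, and the simple connectedness of $SU(d)$. It works for every even $n$ and yields a gauge equivariant unital embedding of $\O_n\otimes\O_n$ into $\O_n$.
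\end{abstract}

\section{Introduction}

Every unital endomorphism of the Cuntz algebra $\O_n$ has the form $\lambda_u(S_j)=uS_j$ for a unique unitary $u$, and one would like to read properties of $\lambda_u$ from $u$. For instance, if $u$ lies in the canonical UHF-subalgebra $\F_n$, then $\lambda_u(\F_n)\subseteq\F_n$, \cite{Cun2}. Conti, R{\o}rdam and Szyma{\'n}ski showed in \cite{CRS} that the converse fails, because the relative commutant of $\lambda_u(\O_n)$, $u\in\F_n$, need not lie in $\F_n$. Their main theorem, \cite[Theorem 3.6]{CRS}, says that for $n=2$ this relative commutant can even contain a unital copy of $\O_2$.

The only argument for that theorem which we know of is the one in \cite{CRS}. It starts from a stability theorem extracted from \cite{Ror}, which depends on the Rokhlin property of the shift. This is combined with the A$\mathbb T$ structure of the crossed product of the CAR algebra by the shift, \cite{BKRS}, a bound on exponential length, and an indirect argument in a central sequence algebra.

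We give a direct construction which needs none of these results. For every even $n$ it produces unitaries $u,v\in\F_n$ such that the images of $\lambda_u$ and $\lambda_v$ commute. For $N=2,4,8,\ldots$ we write down two sets of Cuntz isometries which commute up to $O(1/N)$, and we conjugate the $N$th pair to within $O(1/N)$ of the $2N$th. The main observation is that the comparison of these two pairs reduces to permuting six blocks of $N$ tensor factors. It is therefore governed by one loop in a fixed product of special unitary groups, and a single contraction of that loop serves for all $N$.

In section \ref{counter} we fix notation and give a short counterexample to the converse above, valid for all $n$. The theorem is proved in section \ref{main}. Section \ref{flip} is not needed for the proof. There we show that some restriction on $n$ is necessary, and we point out a $K_1$-obstruction to one step of the argument in the arXiv version of \cite{CRS}.

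Several of our tools are classical. The conjugation along a tower in Proposition \ref{absorb} is that of Herman and Ocneanu, \cite{HO}, applied to Cuntz algebras in \cite{Ror}. The proof of Proposition \ref{commute} adapts Voiculescu's method of embedding crossed products into AF-algebras, \cite{V}. Conjugating approximate solutions into a Cauchy sequence is also the last step in \cite{CRS}; see \cite[Section 2]{Sch} for the history of this scheme. The permutation unitaries are those of Doplicher and Roberts, \cite{DR}. Lipschitz homotopies and determinants play similar roles in the work of Katsura, Matui and Sato on actions and cocycle actions of $\Z^2$, \cite{KM,MS}.

\section{A counterexample from a direct sum}\label{counter}

Let $S=(S_1,\ldots,S_n)$ be the generators of $\O_n$, \cite{Cun1}. For a multi-index $\beta=(\beta_1,\ldots,\beta_k)$ put $|\beta|=k$ and $S_\beta=S_{\beta_1}\cdots S_{\beta_k}$. The elements $S_\alpha S_\beta^*$ with $|\alpha|=|\beta|=k$ span $\F_n^k\cong M_n^{\otimes k}$. The closed union $\F_n$ of these algebras is the fixed point algebra of the gauge action $\gamma_z(S_j)=zS_j$, $z\in{\mathbb T}$.

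We work in algebras $\O_n\otimes D$, with $D$ a matrix algebra or a UHF-algebra, and write $S_j$ also for $S_j\otimes1$. An element $x$ has \emph{degree} $d$ if $(\gamma_z\otimes{\rm id})(x)=z^dx$ for all $z$. By a \emph{Cuntz family} we always mean an $n$-tuple $T$ of isometries \emph{of degree one} with $\sum_jT_jT_j^*=1$. Thus the Cuntz families in $\O_n$ are exactly the tuples $uS=\lambda_u(S)$ with $u\in\U(\F_n)$, and $u$ is recovered as $\sum_jT_jS_j^*$. Operations on tuples are performed entrywise, and the norm of a tuple is the largest norm of an entry. A Cuntz family $T$ defines a unital endomorphism
$$ \varphi_T(x)=\sum_jT_jxT_j^*, \qquad\text{with}\qquad T_jx=\varphi_T(x)T_j,\quad xT_j^*=T_j^*\varphi_T(x). $$
In particular, the fixed points of $\varphi_T$ commute with $C^*(T)$. We abbreviate $\varphi_S$ to $\varphi$. The image of $\varphi^k$ commutes with $\F_n^k$.

\begin{example}
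Let $n\geq2$, and let $V_1,\ldots,V_{2n-1}$ be the isometries
$$ S_1,\ \ldots,\ S_{n-1},\ S_nS_1,\ \ldots,\ S_nS_n. $$
The unital endomorphism $x\mapsto\sum_aV_axV_a^*$ preserves degrees, so it is $\lambda_u$ for some $u\in\F_n$. Its image commutes with all $V_aV_b^*$, and hence with the unitary
$$ w=1-(V_1-V_n)(V_1-V_n)^*. $$
It follows that $\lambda_{wu}(S_\alpha S_\beta^*)=\lambda_u(S_\alpha S_\beta^*)$ whenever $|\alpha|=|\beta|$, so that $\lambda_{wu}(\F_n)\subseteq\F_n$. But $w$ has the non-zero component $V_nV_1^*$ of degree one, and therefore $wu\notin\F_n$.
\end{example}

The device of multiplying $u$ by a unitary from the relative commutant is due to \cite{CRS}, and relative commutants not contained in $\F_n$ appear already in \cite{CP}. Counterexamples which do not arise in this way were found in \cite{HHS}.

\section{Two endomorphisms on $\O_n$ with commuting images}\label{main}

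Let $\M=M_2\otimes M_2\otimes\cdots$ be the CAR algebra. We first embed $\O_n\otimes\M$ into $\O_n$, and then find two commuting Cuntz families in $\O_n\otimes\M$. Throughout, $N=2^m$ with $m\geq1$, and $M_N\subseteq\M$ is the product of the first $m$ factors.

Both steps use the following well-known model of the odometer in $\M$. Label the standard basis of $(\C^2)^{\otimes m}$ by the binary fractions $x=\sum_{r=1}^mx_r2^{-r}\in\R/\Z$, and define unitaries $b_N,c_N\in M_N$ by
$$ b_N\xi_x=\xi_{x+1/N},\qquad c_N\xi_x=e^{2\pi ix}\xi_x. $$
Then $c_Nb_Nc_N^*=e^{2\pi i/N}b_N$, $b_{2N}^2=b_N$, and $c_{2N}=c_N\otimes{\rm diag}(1,e^{\pi i/N})$. In particular, the $c_N$ converge to a unitary $c\in\M$. For $k\in\Z/N$ let $e_k^N$ be the spectral projection of $b_N$ at $e^{-2\pi ik/N}$. The relations above give
\begin{equation}\label{tower}
e^N_k=e^{2N}_k+e^{2N}_{k+N},\qquad c_Ne^N_kc_N^*=c_{2N}e^N_kc_{2N}^*=ce^N_kc^*=e^N_{k+1}.
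\end{equation}

\begin{proposition}\label{absorb}
If $n$ is even, there is a degree preserving unital $*$-homomorphism $\O_n\otimes\M\to\O_n$.
\end{proposition}

\begin{proof}
A unital inclusion $M_2\subseteq M_n$ gives inclusions $M_N\subseteq\F_n^m$. Consider the Cuntz families $X^N=c_N\varphi^m(S)$ in $\O_n$. We first conjugate $\varphi(X^{2N})$ to within $\pi/N$ of $X^N$.

Write $e_k=e_k^N$. Choose a unitary $a\in\F_n^{m+1}$ with $a\varphi(x)a^*=x$ for all $x\in\F_n^m$, and put $Y=a\varphi(X^{2N})a^*$ and $\psi=\varphi_Y$. By \eqref{tower},
$$ X_j^Ne_k=e_{k+1}X_j^N,\qquad Y_je_k=e_{k+1}Y_j,\qquad\psi(e_k)=e_{k+1}. $$
Hence the unitaries $u=\sum_jX^N_jY_j^*$ and $u_k=u\psi(u)\cdots\psi^{k-1}(u)$, $u_0=1$, commute with $e_0,\ldots,e_{N-1}$. As $u_N$ lies in some matrix algebra $\F_n^r$, there is a unitary $y\in C^*(u_N)$ with $y^N=u_N$ and $\|y-1\|\leq\pi/N$. Define a unitary in $\F_n$ by
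$$ w=\sum_{k=0}^{N-1}u_k\psi^k(y^{N-k})e_k=\sum_{k=1}^{N}u_k\psi^k(y^{N-k})e_k. $$
The first sum gives $u\psi(w)=\sum_{k=1}^Nu_k\psi^k(y^{N-k+1})e_k$, and comparison with the second gives $\|u\psi(w)-w\|\leq\pi/N$. Since $X^Nw-wY=(u\psi(w)-w)Y$, the degree preserving endomorphism $\rho_m={\rm Ad}(wa)\circ\varphi$ satisfies
$$ \|\rho_m(X^{2N})-X^N\|\leq\pi/N. $$
Its image commutes with the unital copy $B_m={\rm Ad}(wa)(M_2)$ of $M_2$ in $\F_n$.

Put $\sigma_m=\rho_1\circ\cdots\circ\rho_{m-1}$. By the last estimate, $\sigma_m(X^{2^m})$ converges to a Cuntz family $X$. The algebra $\sigma_m(B_m)$ commutes with $\sigma_{m+1}(\O_n)$, which contains $X$ and all $\sigma_r(B_r)$ with $r>m$. So the algebras $\sigma_m(B_m)$ generate a unital copy of $\M$ in $\F_n$ commuting with $X$.
\end{proof}

If $x\colon\Z\to A$ is an $N$-periodic sequence in an algebra $A=\O_n\otimes D$, we identify it with $\sum_{k\in\Z/N}x(k)\otimes e_k^N\in A\otimes\M$. By \eqref{tower} this element does not change when $N$ is replaced by $2N$. Sequences multiply pointwise, their norm is the supremum norm, and
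\begin{equation}\label{shift}
\varphi(x)(k)=\varphi(x(k)),\qquad\varphi_{S\otimes c}(x)(k)=\varphi(x(k-1)).
\end{equation}
We write $x\approx y$ if $\|x-y\|\leq C/N$, with $C$ independent of $N$ and of all other indices.

The next proposition says that $\varphi^N$ is almost inner on $S\otimes c$, and that the implementing unitaries for $N$ and $2N$ are compatible.

\begin{proposition}\label{inner}
Let $A=(\O_n\otimes M_2)\otimes\M$ and $R=S\otimes c$. For each $N$ there are unitaries $v_N$ and $g_{N,0},\ldots,g_{N,2N}$ of degree zero in $A$ such that
\begin{itemize}
\item[{\rm (i)}] $v_N^*Rv_N\approx\varphi^N(R)$,
\item[{\rm (ii)}] $g_{N,0}\,v_N\varphi^N(v_N)=v_{2N}$ and $g_{N,2N}=1$,
\item[{\rm (iii)}] $g_{N,l}\approx g_{N,l-1}$ for $1\leq l\leq2N$, and $g_{N,l}Rg_{N,l}^*\approx R$ for $0\leq l\leq2N$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Block permutations.} Let $\Sym_r$ be the symmetric group, and consider the increasing sequence of finite dimensional $C^*$-algebras $E_r=\C[\Sym_r]\otimes M_2$. Let $G_r$ be the group of unitaries in $E_r$ which have determinant one in every simple summand. It is a product of special unitary groups, hence connected and simply connected. Any unital $*$-homomorphism $E_r\to E_{r'}$ maps $G_r$ into $G_{r'}$. Thanks to the factor $M_2$, the transposition $\theta=(1\,2)\otimes1$ belongs to $G_2$.

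Let $s\colon E_r\to E_{r+1}$ be induced by letting $\Sym_r$ permute $2,\ldots,r+1$, and let $\delta\colon E_r\to E_{2r}$ be induced by letting it permute the ordered pairs $(1,2),\ldots,(2r-1,2r)$. Permuting the factors of $(\C^{n^N})^{\otimes r}$ gives unital $*$-homomorphisms $\pi_N\colon E_r\to\F_n^{rN}\otimes M_2$, compatible as $r$ varies. We have
\begin{equation}\label{perm}
\pi_N\circ s=\varphi^N\circ\pi_N,\qquad\pi_N\circ\delta=\pi_{2N},\qquad\pi_N(\theta)S_\beta=\varphi^N(S_\beta)\quad(|\beta|=N),
\end{equation}
the last because $\pi_N(\theta)=\sum_{|\alpha|=|\beta|=N}S_\alpha S_\beta S_\alpha^*S_\beta^*$.

\smallskip
\emph{The unitaries $v_N$.} Fix a smooth path $p\colon[1,2]\to G_2$ with $p(1)=\theta$ and $p(2)=1$. Extend it to a Lipschitz path $p\colon[0,2]\to G_3$ by
\begin{equation}\label{p}
p(t)=s(p(t+1))\,\theta,\qquad0\leq t\leq1.
\end{equation}
For $0\leq k\leq2N$ put $P_k=\pi_N(p(k/N))$. The isometries $\varphi^k(P_kS_\beta)$, $|\beta|=N$, have degree $N$ and their range projections sum to $1$. So there is a unique unitary $v_N(k)\in\F_n\otimes M_2$ with
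\begin{equation}\label{v}
v_N(k)S_\beta=\varphi^k(P_kS_\beta),\qquad|\beta|=N.
\end{equation}
By \eqref{perm} and \eqref{p}, $\varphi^N(P_{k+N}S_\beta)=P_kS_\beta$ for $0\leq k\leq N$. Thus $v_N(k+N)=v_N(k)$, and $v_N$ extends to an $N$-periodic sequence, that is, to a unitary in $A$. For $0\leq k<N$ we get from \eqref{v} that
$$ v_N(k+1)S_\beta S_j=S_j\,\varphi^k(P_{k+1}S_\beta)=S_j\,\varphi^k(P_{k+1}P_k^*)\,v_N(k)S_\beta. $$
Multiply on the right by $S_\beta^*$ and sum over $\beta$. Since $p$ is Lipschitz, this gives
$$ v_N(k+1)\varphi^N(S_j)=S_j\,\varphi^k(P_{k+1}P_k^*)\,v_N(k)\approx S_jv_N(k). $$
Tensoring with $e_{k+1}^Nc=ce_k^N$ and summing over $k$, we obtain $v_N\varphi^N(R_j)\approx R_jv_N$, which is (i).

\smallskip
\emph{Comparison of $N$ and $2N$.} Let $0\leq k\leq2N$, $t=k/N$, and $|\alpha|=|\beta|=N$. By \eqref{perm} and \eqref{v},
\begin{align*}
v_{2N}(k)\,S_\alpha S_\beta&=\varphi^k\big(\pi_N(\delta(p(t/2)))\,S_\alpha S_\beta\big),\\
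v_N(k)\varphi^N(v_N(k))\,S_\alpha S_\beta&=v_N(k)S_\alpha\,v_N(k)S_\beta=\varphi^k\big(\pi_N(p(t)s(p(t)))\,S_\alpha S_\beta\big).
\end{align*}
Multiply the first line by the adjoint of the second and sum over $\alpha,\beta$. The result is
\begin{equation}\label{f}
\big(v_{2N}\,\varphi^N(v_N)^*v_N^*\big)(k)=\varphi^k\big(\pi_N(f(k/N))\big),
\end{equation}
where
$$ f(t)=\delta(p(t/2))\,\big(p(t)s(p(t))\big)^*,\qquad0\leq t\leq2, $$
is a Lipschitz path in $G_6$ which \emph{does not depend on $N$}. We have $f(2)=\delta(\theta)\in G_4$. From $p(0)=s(\theta)\theta=(2\,3)(1\,2)$ we get
$$ p(0)s(p(0))=(1\,3)(2\,4)=\delta(\theta),\qquad\delta(p(0))=s^2(\delta(\theta))\,\delta(\theta), $$
so that $f(0)=s^2(f(2))$.

Choose a smooth path $q\colon[0,2]\to G_4$ from $f(2)$ to $1$. The formulas
$$ H(t,0)=f(t),\qquad H(t,2)=1,\qquad H(2,t)=q(t),\qquad H(0,t)=s^2(q(t)) $$
define a Lipschitz map from the boundary of $[0,2]^2$ to $G_6$. Since $G_6$ is simply connected, it extends to a Lipschitz map $H\colon[0,2]^2\to G_6$. (Take a continuous extension $H_0$ into $G_6$ and a Lipschitz extension $H_1$ into $E_6$. Approximate $H_0-H_1$ uniformly by a smooth function $h$ vanishing on the boundary, and compose $H_1+h$ with a smooth retraction of a neighbourhood of $G_6$ onto $G_6$.) Put
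$$ g_{N,l}(k)=\varphi^k\big(\pi_N(H(k/N,l/N))\big),\qquad0\leq k,l\leq2N. $$
As $H(0,t)=s^2(H(2,t))$, we have $g_{N,l}(0)=g_{N,l}(2N)$. So $g_{N,l}$ extends to a $2N$-periodic sequence and defines a unitary in $A$. Now (ii) follows from \eqref{f} and $H(t,2)=1$. The Lipschitz property of $H$ in the second variable gives $g_{N,l}\approx g_{N,l-1}$. In the first variable, together with \eqref{shift}, it gives $\varphi_R(g_{N,l})\approx g_{N,l}$, and hence $Rg_{N,l}\approx g_{N,l}R$. This proves (iii).
\end{proof}

\begin{proposition}\label{commute}
With $A$ as above, $A\otimes\M$ contains two Cuntz families which generate commuting $C^*$-subalgebras.
\end{proposition}

\begin{proof}
Sequences now take values in $A$, and $Z=S\otimes c$ is formed with the new copy of $\M$. In view of \eqref{shift}, the sequence $l\mapsto\varphi^l(R)$ would be fixed by $\varphi_Z$ if it were periodic. We cut it off at $l=N$ and use $v_N$ to close it up. Define $N$-periodic sequences by
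$$ R^N(l)=\varphi^l(R)\quad(0\leq l<N),\qquad t_N(0)=v_N,\qquad t_N(l)=1\quad(0<l<N). $$
Then $R^N$ and $T^N=t_NZ$ are Cuntz families. The value of $\varphi_{T^N}(R^N)=t_N\varphi_Z(R^N)t_N^*$ is $\varphi^l(R)$ at $0<l<N$, and it is $v_N\varphi^N(R)v_N^*$ at $l=0$. So, by (i),
\begin{equation}\label{almost}
\varphi_{T^N}(R^N)\approx R^N.
\end{equation}

To pass from $N$ to $2N$, define $2N$-periodic unitaries $y$ and $z$ by
$$ y(l)=\begin{cases}1,&0\leq l<N,\\ \varphi^{l-N}(v_N^*),&N\leq l<2N,\end{cases}\qquad\quad z(l)=\varphi^l(g_{N,l}),\quad0\leq l<2N. $$
Then $yR^Ny^*\approx R^{2N}$ by (i), and $zR^{2N}z^*\approx R^{2N}$ by (iii). Next, $yT^Ny^*=t'Z$ with $t'(l)=y(l)t_N(l)\varphi(y(l-1))^*$, that is,
$$ t'(0)=v_N\varphi^N(v_N),\qquad t'(l)=1\quad(0<l<2N). $$
In the same way $z(t'Z)z^*=t''Z$, where by (ii) and (iii)
\begin{align*}
t''(0)&=g_{N,0}\,v_N\varphi^N(v_N)\,\varphi^{2N}(g_{N,2N-1})^*\approx v_{2N},\\
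t''(l)&=\varphi^l(g_{N,l}\,g_{N,l-1}^*)\approx1\qquad(0<l<2N).
\end{align*}
Thus $t''\approx t_{2N}$, and the degree zero unitary $w_N=zy$ satisfies
$$ w_NT^Nw_N^*\approx T^{2N},\qquad w_NR^Nw_N^*\approx R^{2N}. $$

Put $W_2=1$ and $W_{2N}=w_NW_N$. The errors $C/N$ are summable over $N=2,4,8,\ldots$, so $W_N^*T^NW_N$ and $W_N^*R^NW_N$ converge to Cuntz families $T^\infty$ and $R^\infty$. By \eqref{almost}, $\varphi_{T^\infty}(R^\infty)=R^\infty$. Hence $R^\infty$ commutes with $C^*(T^\infty)$.
\end{proof}

\begin{theorem}\label{thm}
Let $n$ be even. There are unitaries $u,v\in\F_n$ such that $\lambda_u$ and $\lambda_v$ have commuting images. In particular, $\lambda_u(\O_n)'\cap\O_n$ contains a unital copy of $\O_n$.
\end{theorem}

\begin{proof}
Since $M_2\otimes\M\otimes\M\cong\M$, Proposition \ref{absorb} gives a degree preserving unital $*$-homomorphism $A\otimes\M\to\O_n$. It carries the two families of Proposition \ref{commute} to Cuntz families in $\O_n$, and these have the form $uS$ and $vS$ with $u,v\in\U(\F_n)$.
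\end{proof}

For $n=2$ this gives \cite[Theorem 3.6]{CRS}, and the following gives \cite[Corollary 3.8]{CRS}.

\begin{corollary}
For even $n$ there is a unital embedding $\sigma\colon\O_n\otimes\O_n\to\O_n$ with $\sigma\circ(\gamma_z\otimes\gamma_z)=\gamma_z\circ\sigma$ for all $z\in{\mathbb T}$. In particular, $\sigma(\F_n\otimes\F_n)\subseteq\F_n$.
\end{corollary}

\begin{proof}
As $\O_n$ is nuclear and simple, $\sigma(x\otimes y)=\lambda_u(x)\lambda_v(y)$ defines an embedding. Both $\lambda_u$ and $\lambda_v$ commute with the gauge action.
\end{proof}

\section{Two obstructions related to the flip}\label{flip}

\begin{remark}
Theorem \ref{thm} does not extend to $n\equiv3\pmod4$: the images of $\lambda_u$ and $\lambda_v$ never commute when $u,v\in\F_n$. If they did, the relations $uS_ivS_j=vS_juS_i$ would give
$$ u\varphi(v)=v\varphi(u)F,\qquad F=\sum_{i,j}S_iS_jS_i^*S_j^*. $$
Let $\tau$ be the trace on $\F_n$. The determinant of de la Harpe and Skandalis, \cite{HS}, is the homomorphism $\Delta\colon\U(\F_n)\to\R/\Z[1/n]$ with $\Delta(e^{2\pi ih})=\tau(h)$ for self-adjoint $h$. It is $\varphi$-invariant, so we would have $\Delta(F)=0$. But $F=e^{\pi iP}$ for a projection $P$ of trace $(n-1)/(2n)$, and $(n-1)/(4n)\notin\Z[1/n]$. This explains why a factor $M_2$ is used in Proposition \ref{inner} to give the flip determinant one. We have not treated the case $n\equiv1\pmod4$.
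\end{remark}

\begin{remark}
The argument in \cite{CRS} passes through an approximately inner half flip, and there is a reason to avoid it. We refer here to the arXiv version, and have not compared it with the journal version. Let
$$ u_0=S_1^*\otimes S_1+S_2^*\otimes S_2,\qquad B=C^*(\F_2\otimes\F_2,u_0)\cong\Big(\bigotimes_\Z M_2\Big)\rtimes\Z, $$
and let $\kappa$ be the restriction of $\varphi\otimes{\rm id}$ to $B$. Proposition 3.3 of \cite{CRS} asserts that there are unitaries $z_k\in B$ with $z_k(x\otimes1)z_k^*\to1\otimes x$ for all $x\in\O_2$. This would give $z_k\kappa(z_k)^*\to u_0$, so that $[u_0]$ would lie in the image of ${\rm id}-\kappa_*$ on $K_1(B)$.

However, the Pimsner--Voiculescu sequence, \cite{PV}, identifies $K_1(B)$ with $\Z[1/2]$ and $[u_0]$ with $\pm1$. Since $\kappa(u_0)u_0^*=\sum_{i,j}S_iS_j^*\otimes S_jS_i^*$ lies in a matrix algebra, $\kappa_*$ fixes $[u_0]$ and is therefore the identity. So no such unitaries exist, and Theorem 3.1 of \cite{CRS}, from which they are obtained, needs an additional hypothesis on $K_1$. By section \ref{main}, the main theorem of \cite{CRS} and its corollaries nevertheless hold as stated.
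\end{remark}

\end{document}
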